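\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Minimax Rate for Robust Estimation\\ of Discrete Distributions under Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution on $d$ symbols is to be estimated in total variation from $n$ batches of $k$ samples. Each sample passes through an $\alpha$-locally differentially private mechanism, and a fraction $\epsilon$ of the batches is supplied by an adversary. Chhor and Sentenac proved that the minimax rate is $d/(\alpha\sqrt{kn})+\epsilon\sqrt{d}/(\alpha\sqrt{k})$, up to a factor $\sqrt{\log(1/\epsilon)}$. We give a short proof of their theorem, which also removes this factor. For the upper bound, we choose a mechanism under which the problem reduces to comparing two binomial distributions. For the lower bound, one pair of hypotheses yields both terms. We also recover their polynomial-time guarantee by a short contraction argument, with no condition on the number of batches.
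\end{abstract}

\section{Introduction}

An analyst who collects data from many sources often faces two demands at once. The individuals behind the data must be protected, and the conclusions must survive the presence of dishonest sources.

Robust statistics addresses the second demand. In the adversarial model, the outliers are chosen with full knowledge of the clean data and of the estimator \citep{DKKLMS19}. Local differential privacy addresses the first, by randomizing each observation before it is released \citep{DJW13}. The two interact badly: privacy weakens the signal carried by honest messages, while forged messages keep their full influence \citep{CSU21}.

\citet{CS22} quantified this interaction for discrete distributions observed in batches. In their model, $n$ sources each send $k$ privatized samples, and $\epsilon n$ of the sources are adversarial. The purpose of this paper is to give an elementary proof of their main theorem.

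\subsection{Related work}

Under privacy alone, the $\ell_1$ rate from $N$ samples is $d/(\alpha\sqrt N)$ \citep{DJW13}. Under contamination alone, the batch model is due to \citet{QV18}. They attain the optimal error $\epsilon/\sqrt k$ in exponential time by counting, in each batch, the samples that fall in a given subset. \citet{JO20} give a polynomial-time filter that loses a factor $\sqrt{\log(1/\epsilon)}$, and \citet{KMMMU26} give a sum-of-squares estimator with the same error. Both rely on Grothendieck's inequality.

With both constraints and $k=1$, nearly matching bounds were obtained by \citet{CSU21} and \citet{ASZ21}, using public randomness for the upper bound. \citet{LBY23} and \citet{NBY26} study models in which contamination precedes privatization.

The closest work is \citet{CS22}, whose proof is the only one we know for general $k$. Their upper bound adapts the filter of Jain and Orlitsky to the RAPPOR mechanism. It needs uniform covariance estimates over pairs of subsets, Grothendieck's inequality, two kinds of corruption scores and the analysis of a random deletion process. Their lower bound treats the two terms separately. One term uses the spectrum of an information matrix and a comparison of the $\ell_1$ and $\ell_2$ norms on subspaces. The other uses Assouad's lemma and a conversion from expectation to probability.

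\subsection{Summary of the contributions}

We prove the theorem of \citet{CS22} without any of these steps, and without the logarithmic factor. The proof rests on three observations.
\begin{enumerate}
\item Release a uniform sign vector whose coordinate $X$ alone is biased. Then the probability of any majority vote is an \emph{affine} function of $p$, with slope of order $\alpha/\sqrt d$.
\item The number of positive votes in a clean batch is therefore binomial. A minimum distance estimator recovers its parameter within $O\big((\epsilon+\sqrt{d/n})/\sqrt k\big)$, for all votes at once.
\item At confidence level $e^{-d}$, two hypotheses suffice for both terms of the lower bound, and they can be chosen at random.
\end{enumerate}
The minimax theorem involves no computational constraint, but \citet{CS22} also show that their upper bound is attained in polynomial time. We give a separate short proof of this fact. It uses a fourth observation: under the same mechanism, a suitably shifted batch sum has second moment matrix exactly $I_d$.

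Several ingredients are borrowed. The mechanism belongs to the unary encoding family of \citet{WBLJ17}, and is a private-coin form of the random sign protocols of \citet{BS15} and \citet{CSU21}. The first observation is the classical computation of the linear Fourier coefficients of majority \citep{OD14}. The reduction to binomial counts follows \citet{QV18}; see \citet{CLG25} for a finer study of contaminated binomial data. Minimum Kolmogorov distance estimation is a standard robust method \citep{DL88,ZJS22}. The lower bound combines the perturbations of \citet{Pan08}, the $\chi^2$ averaging of \citet{ACT20} and the coupling attack of \citet{ASZ21}. The polynomial-time iteration is that of \citet{DM22}, built on the program of \citet{CDG19}, with a modified centering. We prove everything we need from these works, and quote only textbook inequalities.

\section{Setting}

\subsection{Definitions}\label{sec:def}

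Let $\Pd$ be the set of probability vectors on $[d]=\{1,\dots,d\}$, and let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. A Markov kernel $Q$ from $[d]$ to a measurable space $\mathcal Z$ is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP) if $Q(A|x)\le e^\alpha Q(A|x')$ for all $x,x'\in[d]$ and all measurable $A$. We write $Qp=\sum_x p_xQ(\cdot|x)$. The letter $C$ denotes an absolute constant that may change from line to line.

We use the following classical facts.
\begin{itemize}
\item \emph{DKW inequality} \citep{Mas90}. The empirical distribution function $\widehat F$ of $N$ iid real variables with distribution function $F$ satisfies $\P(\|\widehat F-F\|_\infty>t)\le 2e^{-2Nt^2}$ for all $t>0$.
\item \emph{Divergences} \citep[Section 2.4]{Tsy09}. For any two laws, $\KL\le\chi^2$, $\TV\le\sqrt{\KL/2}$ (Pinsker) and $1-\TV\ge\frac12e^{-\KL}$ (Bretagnolle--Huber). Moreover, $\KL$ is additive over products.
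\item \emph{Maximal coupling.} Two laws can be coupled so that they agree with probability $1-\TV$.
\end{itemize}

\subsection{Model}

Throughout, $d\ge3$, $\alpha\in(0,1]$ and $\epsilon\in(0,1/4]$. We assume that $m=\epsilon n$ is an integer and set $n'=n-m$. The data are generated as follows.
\begin{enumerate}
\item The statistician chooses an $\alpha$-LDP mechanism $Q$.
\item The clean batches $Y=(Y^1,\dots,Y^{n'})$ are drawn independently from $(Qp)^{\otimes k}$, where $p\in\Pd$ is unknown.
\item An adversary sees $Y$, adds $m$ arbitrary elements of $\mathcal Z^k$ and reorders the list.
\end{enumerate}
We denote by $\mathcal C(Y)$ the set of lists that can arise in this way. For an observed list $(Z^1,\dots,Z^n)$, with $Z^b=(Z^b_1,\dots,Z^b_k)$, we let $B_G$ and $B_A$ be the index sets of the clean and adversarial batches. An estimator is a measurable map $\widehat p:\mathcal Z^{nk}\to\Pd$.

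\begin{definition}
The minimax rate at level $\delta$ is
\[
\psi^*_\delta=\inf\Big\{\psi>0\ :\ \inf_{Q,\widehat p}\ \sup_{p\in\Pd}\ \P_p\Big(\sup_{z\in\mathcal C(Y)}\|\widehat p(z)-p\|_1>\psi\Big)\le\delta\Big\},
\]
where $Q$ ranges over the $\alpha$-LDP mechanisms. Outer probability is used if the event is not measurable.
\end{definition}

\section{Results}

Set
\[
R=\frac{d}{\alpha\sqrt{kn}}+\frac{\epsilon}{\alpha}\sqrt{\frac dk}
=\frac1\alpha\sqrt{\frac dk}\,\Big(\sqrt{\frac dn}+\epsilon\Big).
\]

\begin{theorem}\label{thm:main}
Let $\delta=e^{-d}$. Then $\psi^*_\delta\ge\frac1{20}(R\wedge1)$. If $n\ge400d$, then also $\psi^*_\delta\le600\,(R\wedge1)$.
\end{theorem}

The theorem follows from Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper} below, together with the trivial bound $\psi^*_\delta\le2$. It compares with the main theorem of \citet{CS22} as follows.
\begin{itemize}
\item They prove the same lower bound with unspecified constants, at a level $\delta=C'e^{-d}$ and for $\epsilon$ below a small constant. Here $C'=1$, and every $\epsilon\le1/4$ is allowed.
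\item Their upper bound holds for $n\ge C''d$ and has $\epsilon\sqrt{\log(1/\epsilon)}$ in place of $\epsilon$. Theorem~\ref{thm:main} therefore implies their statement and closes its gap.
\item The estimator behind our upper bound does not use the value of $\epsilon$.
\end{itemize}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
For every $\alpha$-LDP mechanism $Q$ and every estimator $\widehat p$, there is $p\in\Pd$ such that
\[
\P_p\Big(\sup_{z\in\mathcal C(Y)}\|\widehat p(z)-p\|_1\ge\frac{R\wedge1}{20}\Big)\ \ge\ \frac14e^{-d/5}\ >\ e^{-d}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:lower}. A random perturbation of a uniform distribution, of $\ell_1$ size $r$, moves the privatized law by only $O(\alpha^2r^2/d)$ in $\chi^2$ divergence. We take $r$ of order $R\wedge1$. If $\sqrt{d/n}\ge\epsilon$, the two clean data sets can be made identical with probability at least $\frac12e^{-d/5}$. Otherwise they can be made to differ in at most $\epsilon n$ batches, and the adversary shows their union.

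\section{Upper bound}

Let $\theta=\alpha/3$. Given $X=x$, we release a vector $Z\in\{\pm1\}^d$ with independent coordinates, where $Z(x)$ has mean $\theta$ and the other coordinates have mean $0$. Thus
\begin{equation}\label{eq:mech}
Q(z|x)=2^{-d}\big(1+\theta z_x\big),\qquad Qp(z)=2^{-d}\big(1+\theta\ip pz\big).
\end{equation}
This mechanism is $\alpha$-LDP because $\frac{1+\theta}{1-\theta}=1+\frac{2\alpha}{3-\alpha}\le1+\alpha\le e^\alpha$. We use it for the whole section.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $n\ge400d$ and $p\in\Pd$. With probability at least $1-e^{-d}$, the estimator \eqref{eq:est} satisfies $\|\widehat p(z)-p\|_1\le600R$ for all $z\in\mathcal C(Y)$.
\end{theorem}

The next result is not needed for Theorem~\ref{thm:main}. It gives the computational guarantee of \citet{CS22}, in their range of $\epsilon$ and for every $n$.

\begin{theorem}[Polynomial time]\label{thm:poly}
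Let $\epsilon\le1/100$ and $p\in\Pd$. The reweighting algorithm of Section~\ref{sec:algo} runs in time polynomial in $n,k,d$. With probability at least $1-e^{-d}$, its output $\widetilde p\in\Pd$ satisfies, for all $z\in\mathcal C(Y)$,
\[
\|\widetilde p(z)-p\|_1\le C\Big(\frac d{\alpha\sqrt{kn}}+\frac{\epsilon\sqrt{\log(1/\epsilon)}}\alpha\sqrt{\frac dk}\Big).
\]
\end{theorem}

When $n<400d$ we have $\epsilon\sqrt{\log(1/\epsilon)}\le1\le20\sqrt{d/n}$, so the last bound is at most $CR$. Together with Theorem~\ref{thm:main}, this settles the regime of few batches, which \citet{CS22} left open.

\begin{corollary}
If $\epsilon\le1/100$ and $\delta=e^{-d}$, then $\frac1{20}(R\wedge1)\le\psi^*_\delta\le C(R\wedge1)$ for every $n$.
\end{corollary}

\subsection{Description of the algorithms}\label{sec:algo}

\paragraph{The minimum distance estimator.}
For $s\in\{\pm1\}^d$ and $q\in\Pd$, define
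\[
N_s^b=\#\{l\in[k]:\ip s{Z^b_l}>0\},\qquad \pi_s(q)=\P_{Z\sim Qq}\big(\ip sZ>0\big).
\]
Let $\widehat F_s$ be the empirical distribution function of $N^1_s,\dots,N^n_s$, and let $F_a$ be the distribution function of $\Bin(k,a)$. In a clean batch, the count has distribution function $F_{\pi_s(p)}$. We therefore choose
\begin{equation}\label{eq:est}
\widehat p\in\operatorname*{arg\,min}_{q\in\Pd}L(q),\qquad L(q)=\max_{s\in\{\pm1\}^d}\big\|\widehat F_s-F_{\pi_s(q)}\big\|_\infty .
\end{equation}
The minimum is attained because $L$ is continuous on the compact set $\Pd$.

\paragraph{The reweighting algorithm.}
This algorithm estimates $\mu=\theta p$ from the vectors $x_b=k^{-1/2}\sum_{l=1}^kZ^b_l$. Let $\mathcal W=\{w\in[0,1]^n:\sum_bw_b=n'\}$. For $w\in\mathcal W$ and $\nu\in\R^d$, put
\[
\Lambda(w,\nu)=\max_{\|v\|_2=1}\ \frac1{n'}\sum_{b=1}^nw_b\,\big\langle v,\ x_b-(\sqrt k-1)\nu\big\rangle^2 .
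\]
Start from $\nu=0$ and repeat the following round $\lceil\log_2(nk)\rceil$ times.
\begin{enumerate}
\item Find $w\in\mathcal W$ that minimizes $\Lambda(\cdot,\nu)$ up to an additive error $1/n$.
\item Replace $\nu$ by $\nu^+=\frac1{n'\sqrt k}\sum_bw_bx_b$.
\end{enumerate}
Return a point $\widetilde p\in\Pd$ closest to $\nu/\theta$ in $\ell_1$.

Step 1 minimizes the largest eigenvalue of a matrix that is linear in $w$. It is a semidefinite program over a bounded polytope, with polynomially bounded coefficients since $\|x_b\|_\infty\le\sqrt k$ and $\|\nu\|_\infty\le1$. It can thus be solved to accuracy $1/n$ in polynomial time. The final projection is a linear program.

\subsection{Technical results}

The four lemmas below are proved in Appendix~\ref{app:upper}. The first two give Theorem~\ref{thm:upper}.

\begin{lemma}[Majority is affine]\label{lem:affine}
There is $\beta\ge\alpha/(6\sqrt{3d})$ such that $\pi_s(q)-\pi_s(p)=\beta\ip s{q-p}$ for all $p,q\in\Pd$ and $s\in\{\pm1\}^d$.
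\end{lemma}

\begin{lemma}[Separation of binomials]\label{lem:binom}
Let $a,a'\in[0,1]$ and $K=\|F_a-F_{a'}\|_\infty$. If $K\le5/8$, then $|a-a'|\le24K/\sqrt k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\gamma=\sqrt{d/n'}$. Since $n'\ge3n/4\ge300d$, we have $\gamma\le\frac2{\sqrt3}\sqrt{d/n}$ and $\gamma\le1/16$. Apply the DKW inequality to the $n'$ clean counts, for each of the $2^d$ vectors $s$. Outside an event of probability $2^{d+1}e^{-2d}\le e^{-d}$, each clean empirical distribution function is uniformly within $\gamma$ of $F_{\pi_s(p)}$.

The adversarial batches change an empirical distribution function by at most $\epsilon$. Hence, whatever the contamination, $L(\widehat p)\le L(p)\le\epsilon+\gamma$. Choose $s$ such that $\ip s{\widehat p-p}=\|\widehat p-p\|_1$. By the triangle inequality,
\[
\|F_{\pi_s(\widehat p)}-F_{\pi_s(p)}\|_\infty\le2(\epsilon+\gamma)\le5/8 .
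\]
Lemmas~\ref{lem:affine} and~\ref{lem:binom} now give
\[
\|\widehat p-p\|_1=\frac{\pi_s(\widehat p)-\pi_s(p)}\beta\le\frac{6\sqrt{3d}}\alpha\cdot\frac{48(\epsilon+\gamma)}{\sqrt k}\le576R.\qedhere
\]
\end{proof}

The rest of this section concerns only Theorem~\ref{thm:poly}, and we assume $\epsilon\le1/100$. Monomials of odd degree have mean zero under the uniform law on the cube. So \eqref{eq:mech} shows that a clean sample satisfies $\E Z=\mu$ and $\E ZZ^\top=I_d$. A clean $x_b$ then has mean $\sqrt k\mu$ and covariance $I_d-\mu\mu^\top$. Define $y_b=x_b-(\sqrt k-1)\mu$ for every $b\in[n]$. For a clean batch,
\begin{equation}\label{eq:iso}
\E y_b=\mu,\qquad \E y_by_b^\top=I_d .
\end{equation}
This identity is the reason for centering at $(\sqrt k-1)\nu$: the unknown $p$ disappears from the second moment. Write $\tau=\sqrt{d/n}$.

\begin{lemma}[Concentration of clean batches]\label{lem:clean}
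Let $\eta=C_0\big(\tau+\tau^2+\epsilon\log(1/\epsilon)\big)$, where $C_0\ge1$ is a large enough absolute constant. With probability at least $1-e^{-d}$, the following hold for all unit vectors $v$ and all $A\subseteq B_G$ with $|A|=m$:
\[
\text{\rm(i)}\ \frac1{n'}\sum_{b\in B_G}\ip v{y_b-\mu}\le C_0\tau,\quad\
\text{\rm(ii)}\ \Big|\frac1{n'}\sum_{b\in B_G}\ip v{y_b}^2-1\Big|\le\eta,\quad\
\text{\rm(iii)}\ \frac1{n'}\sum_{b\in A}\ip v{y_b}^2\le\eta .
\]
\end{lemma}

\begin{lemma}[One round halves the error]\label{lem:contract}
Assume {\rm(i)--(iii)}. For a round leading from $\nu$ to $\nu^+$, let $r=\sqrt k\|\nu-\mu\|_2$ and $r^+=\sqrt k\|\nu^+-\mu\|_2$. Then
\[
r^+\le\frac r2+C\big(\tau+\epsilon\sqrt{\log(1/\epsilon)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The event of Lemma~\ref{lem:clean} depends only on $Y$. Initially $r\le\sqrt k$. On this event, after $\lceil\log_2(nk)\rceil$ rounds, Lemma~\ref{lem:contract} gives $r\le1/n+C\big(\tau+\epsilon\sqrt{\log(1/\epsilon)}\big)$. Since $1/n\le\tau$, it remains to note that
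\[
\|\widetilde p-p\|_1\le2\|\nu/\theta-p\|_1\le\frac{2\sqrt d}\theta\|\nu-\mu\|_2=\frac6\alpha\sqrt{\frac dk}\;r.\qedhere
\]
\end{proof}

\section{Discussion and future work}

The minimax rate at level $e^{-d}$ is $R\wedge1$, with no logarithmic factor. The simplicity of the upper bound comes from the freedom to choose the mechanism, which is part of the minimax problem. We make no claim about RAPPOR or about the specific filter of \citet{CS22}. The two-point lower bound is tailored to the level $e^{-d}$ of their theorem. At constant confidence, the term $d/(\alpha\sqrt{kn})$ calls for the usual argument with many hypotheses.

The estimator \eqref{eq:est} involves $2^d$ sign vectors, while the reweighting algorithm loses a factor $\sqrt{\log(1/\epsilon)}$. We do not know whether the exact rate can be reached in polynomial time. It would also be interesting to obtain it with messages much shorter than $d$ bits.

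\appendix

\section{Proofs for the upper bound}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:affine}, Majority is affine}

Let $U$ be uniform on $\{\pm1\}^d$ and $S=\sum_jU_j$. By \eqref{eq:mech} and the change of variables $z_j=s_jU_j$,
\[
\pi_s(p)=\P(S>0)+\theta\sum_{j=1}^dp_js_j\,\E\big[U_j\ind\{S>0\}\big].
\]
By symmetry, each expectation in the sum equals $\E[S\ind\{S>0\}]/d=\E|S|/(2d)$. The identity thus holds with $\beta=\theta\,\E|S|/(2d)$. H\"older's inequality gives $(\E S^2)^3\le(\E|S|)^2\,\E S^4$. Since $\E S^2=d$ and $\E S^4\le3d^2$, we get $\E|S|\ge\sqrt{d/3}$, hence $\beta\ge\alpha/(6\sqrt{3d})$.\qed

\subsection{Proof of Lemma~\ref{lem:binom}, Separation of binomials}

Assume $\Delta=a'-a\ge0$. For every integer $j$, differentiating $F_t(j)$ in $t$ gives a telescoping sum, equal to $-k\,\P(\Bin(k-1,t)=j)$. Let $J$ be the set of integers in $[(k-1)a-\sqrt k,\ (k-1)a'+\sqrt k]$, so that $|J|\le k\Delta+3\sqrt k$. The variance of $\Bin(k-1,t)$ is at most $k/4$. By Chebyshev's inequality, this variable lies in $J$ with probability at least $3/4$ for every $t\in[a,a']$. Therefore
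\[
\frac34k\Delta\le k\int_a^{a'}\P\big(\Bin(k-1,t)\in J\big)\,dt=\sum_{j\in J}\big(F_a(j)-F_{a'}(j)\big)\le K\big(k\Delta+3\sqrt k\big).
\]
As $K\le5/8$, this yields $k\Delta/8\le3K\sqrt k$.\qed

\subsection{Proof of Lemma~\ref{lem:clean}, Concentration of clean batches}

We use three standard facts \citep[see][Chapters 2 and 4]{Ver18}.
\begin{itemize}
\item \emph{Hoeffding's lemma.} If $|W|\le c$, then $\E e^{\lambda(W-\E W)}\le e^{\lambda^2c^2/2}$ for all $\lambda\in\R$.
\item \emph{Bernstein's inequality.} If $W_1,\dots,W_N$ are iid with $\E e^{|W_1|/16}\le2$, then for all $u>0$ their average is within $C(\sqrt{u/N}+u/N)$ of $\E W_1$ with probability at least $1-2e^{-u}$.
\item \emph{Nets.} There is a set $\mathcal N$ of at most $9^d$ unit vectors such that $\|x\|_2\le2\max_{v\in\mathcal N}\ip vx$ for every vector $x$, and $\|M\|_{\rm op}\le2\max_{v\in\mathcal N}|v^\top Mv|$ for every symmetric matrix $M$.
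\end{itemize}

Fix a unit vector $v$. For a clean sample, write
\[
\ip v{Z-\mu}=\ip v{Z-\theta e_X}+\big(\theta v_X-\E[\theta v_X]\big).
\]
Apply Hoeffding's lemma to the coordinates of $Z$ given $X$, and then to $\theta v_X$. This gives $\E e^{\lambda\ip v{Z-\mu}}\le e^{\lambda^2}$. By independence, the same bound holds for $\zeta_b=\ip v{y_b-\mu}=k^{-1/2}\sum_l\ip v{Z^b_l-\mu}$. With an independent standard Gaussian $g$, it follows that
\[
\E e^{\zeta_b^2/8}=\E e^{g\zeta_b/2}\le\E e^{g^2/4}=\sqrt2 .
\]
Let $\xi_b=\ip v{y_b}$. Since $\|\mu\|_2\le1$, we have $\xi_b^2\le2\zeta_b^2+2$, and so $\E e^{\xi_b^2/16}\le2$. We deduce three bounds.
\begin{enumerate}
\item[(i)] By the Chernoff bound, $\frac1{n'}\sum_{B_G}\zeta_b\le4\sqrt{d/n'}$, except with probability $e^{-4d}$.
\item[(ii)] By \eqref{eq:iso} and Bernstein's inequality, $|\frac1{n'}\sum_{B_G}\xi_b^2-1|\le C(\tau+\tau^2)$, except with probability $2e^{-4d}$.
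\item[(iii)] There are at most $(e/\epsilon)^m$ sets $A$, and each satisfies $\E\exp(\sum_A\xi_b^2/16)\le2^m$. By Markov's inequality, $\sum_A\xi_b^2\le16\big(m\log(2e/\epsilon)+4d\big)$ for all $A$, except with probability $e^{-4d}$.
\end{enumerate}
These bounds hold for all $v\in\mathcal N$, except with probability $4\cdot9^de^{-4d}\le e^{-d}$. They then extend to all unit vectors at the cost of a factor $2$.\qed

\subsection{Proof of Lemma~\ref{lem:contract}, One round halves the error}

Let $w$ be the weight vector chosen in this round. Replacing $\nu$ by $\mu$ shifts all the centered points by one vector of length at most $r$. By Minkowski's inequality, this changes $\sqrt{\Lambda}$ by at most $r$, for any weights in $\mathcal W$. The indicator of $B_G$ belongs to $\mathcal W$, so (ii) and $1/n\le\eta$ give
\[
\Lambda(w,\nu)\le(\sqrt{1+\eta}+r)^2+\eta\le(\sqrt{1+2\eta}+r)^2 .
\]
Using $\sqrt{1+2\eta}\le1+\sqrt{2\eta}$ and $4r\sqrt{2\eta}\le r^2+8\eta$, we obtain
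\begin{equation}\label{eq:lam}
\Lambda(w,\mu)\le(\sqrt{1+2\eta}+2r)^2\le1+10\eta+4r+5r^2 .
\end{equation}

Fix a unit vector $v$ and let $\xi_b=\ip v{y_b}$ for $b\in[n]$. The weight removed from clean batches equals the weight given to adversarial ones:
\[
\sum_{B_G}(1-w_b)=\sum_{B_A}w_b\le m .
\]
Hence $\sum_{B_G}(1-w_b)\xi_b^2$ is at most the sum of the $m$ largest clean values of $\xi_b^2$. By (iii), and then by (ii) and \eqref{eq:lam},
\[
\frac1{n'}\sum_{B_G}(1-w_b)\xi_b^2\le\eta,\qquad
\frac1{n'}\sum_{B_A}w_b\xi_b^2\le\Lambda(w,\mu)-(1-2\eta)\le12\eta+4r+5r^2 .
\]
On the other hand,
\[
\sqrt k\,\ip v{\nu^+-\mu}=\frac1{n'}\sum_{b=1}^nw_b\ip v{y_b-\mu}
=\frac1{n'}\sum_{B_G}\ip v{y_b-\mu}-\frac1{n'}\sum_{B_G}(1-w_b)\xi_b+\frac1{n'}\sum_{B_A}w_b\xi_b .
\]
We bound the first sum by (i) and the other two by the Cauchy--Schwarz inequality. Let $\bar\epsilon=m/n'\le1/99$. Taking the supremum over $v$,
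\[
r^+\le C_0\tau+\sqrt{\bar\epsilon\eta}+\sqrt{\bar\epsilon(12\eta+4r+5r^2)}
\le C_0\tau+5\sqrt{\bar\epsilon\eta}+2\sqrt{\bar\epsilon r}+\frac r4 .
\]
Finally, $2\sqrt{\bar\epsilon r}\le r/4+4\bar\epsilon$. Also $\sqrt{\bar\epsilon\eta}\le C\big(\tau+\epsilon\sqrt{\log(1/\epsilon)}\big)$, because $\sqrt{\epsilon\tau}\le\epsilon+\tau$.\qed

\section{Lower bound: Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\begin{lemma}[A hard pair]\label{lem:pair}
For every $\alpha$-LDP mechanism $Q$ and every $r\in(0,1]$, there are $p,q\in\Pd$ such that $\|p-q\|_1=r$ and $\chi^2(Qp\,\|\,Qq)\le5\alpha^2r^2/d$.
\end{lemma}

\begin{proof}
Let $h=\lfloor d/2\rfloor\ge d/3$ and let $q$ be uniform on $[2h]$. For $\sigma\in\{\pm1\}^h$, set
\[
p_\sigma=q+\frac r{2h}\sum_{j=1}^h\sigma_j(e_j-e_{h+j}).
\]
Then $p_\sigma\in\Pd$ and $\|p_\sigma-q\|_1=r$. By privacy, $Q(\cdot|j)$ has a density $f_j$ with respect to $Qq$ that takes values in $[e^{-\alpha},e^\alpha]$. In particular $(f_j-f_{h+j})^2\le(e^\alpha-e^{-\alpha})^2\le6\alpha^2$. When we average over uniform $\sigma$, the cross terms vanish:
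\[
\E_\sigma\,\chi^2(Qp_\sigma\|Qq)=\frac{r^2}{4h^2}\sum_{j=1}^h\int(f_j-f_{h+j})^2\,d(Qq)\le\frac{6\alpha^2r^2}{4h}\le\frac{5\alpha^2r^2}d .
\]
Some $\sigma$ does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $p,q$ from Lemma~\ref{lem:pair} with $r=(R\wedge1)/10$. The divergence between the laws of one clean batch under $p$ and under $q$ is
\[
\kappa=k\,\KL(Qp\|Qq)\le\frac{5k\alpha^2r^2}d\le\frac1{20}\Big(\sqrt{\frac dn}+\epsilon\Big)^2\le\frac15\max\Big(\frac dn,\ \epsilon^2\Big).
\]
We couple clean data sets $Y$ and $\widetilde Y$, generated under $p$ and $q$ respectively, so that $\mathcal C(Y)$ and $\mathcal C(\widetilde Y)$ intersect with probability at least $\frac12e^{-d/5}$.
\begin{enumerate}
\item If $\kappa\le d/(5n)$, use a maximal coupling of the two whole data sets. By the Bretagnolle--Huber inequality, $Y=\widetilde Y$ with probability at least $\frac12e^{-n'\kappa}\ge\frac12e^{-d/5}$.
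\item Otherwise $\kappa\le\epsilon^2/5$, and we use a maximal coupling for each batch, independently. By Pinsker's inequality, $Y^b\ne\widetilde Y^b$ with probability at most $\epsilon/3$. By Markov's inequality, with probability at least $2/3$ this happens for at most $m$ indices $b$. In that case, append the corresponding batches $\widetilde Y^b$ to $Y$ and pad the list to length $n$. The result lies in both $\mathcal C(Y)$ and $\mathcal C(\widetilde Y)$.
\end{enumerate}
For a list $z$ in the intersection, $\widehat p(z)$ is at $\ell_1$ distance at least $r/2$ from $p$ or from $q$. The probabilities of a worst-case error of at least $r/2$ under $p$ and under $q$ thus sum to at least $\frac12e^{-d/5}$. One of them is at least $\frac14e^{-d/5}$, which exceeds $e^{-d}$ since $d\ge3$.
\end{proof}

\end{document}
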